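\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Hilbert and Thompson geometries]
{A short proof of Walsh's theorem on Hilbert and Thompson geometries
isometric to Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\R{\mathbb{R}}
\newcommand\HH{\mathcal{H}}
\newcommand\osc{\operatorname{osc}}
\let\epsilon=\varepsilon
\let\phi=\varphi
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{repeatedhilbert}{Theorem~\ref{thm:hilbert}}
\newtheorem*{repeatedthompson}{Theorem~\ref{thm:thompson}}

\begin{document}

\begin{abstract}
Walsh proved that a cone whose Hilbert or Thompson geometry is isometric to a
Banach space must be the cone of positive continuous functions on a compact
space. We give a short proof of both statements. It replaces the study of
horofunction boundaries by a single lemma about Lipschitz functions on a normed
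space, and otherwise uses only textbook functional analysis.
\end{abstract}
\maketitle

\section{Introduction}

Nussbaum~\cite{nussbaum} and de la Harpe~\cite{delaharpe} noticed that taking
logarithms turns the Hilbert geometry of a simplex into a normed space.
Foertsch and Karlsson~\cite{foertsch_karlsson} showed that no other
finite-dimensional Hilbert geometry is isometric to a normed space, and
Walsh~\cite{walsh} found the corresponding theorem in arbitrary dimension, for
Thompson's metric as well as Hilbert's.

The purpose of this paper is to prove Walsh's two theorems in a simpler way.

Let $(V,\overline C,u)$ be a non-zero order unit space, not assumed complete,
and let $C$ be the interior of its cone. For $x,y\in C$, put
$M(x,y):=\inf\{\lambda>0\mid x\le\lambda y\}$ and
\begin{align*}
d_H(x,y)&:=\log\big(M(x,y)M(y,x)\big),\\
d_T(x,y)&:=\log\max\big(M(x,y),M(y,x)\big).
\end{align*}
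The \emph{Hilbert geometry} on $C$ is the set $P(C)$ of rays of $C$ with the
metric induced by $d_H$. The \emph{Thompson geometry} is the metric space
$(C,d_T)$.

The model is the cone $C^+(K)$ of strictly positive functions in the space
$C(K)$ of continuous real functions on a compact Hausdorff space $K$. The
logarithm identifies its Thompson geometry with $(C(K),\|\cdot\|_\infty)$. It
identifies its Hilbert geometry with $C(K)$ modulo the constants, normed by
$\osc\phi:=\max\phi-\min\phi$. Walsh's theorems say that there are no further
examples.

\begin{repeatedhilbert}
Suppose that $(P(C),d_H)$ is isometric to a Banach space. Then there are a
compact Hausdorff space $K$ and a linear bijection $V\to C(K)$ taking $C$ onto
$C^+(K)$.
\end{repeatedhilbert}

\begin{repeatedthompson}
Suppose that $(C,d_T)$ is isometric to a Banach space. Then there are a
compact Hausdorff space $K$ and a linear bijection $V\to C(K)$ taking $C$ onto
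$C^+(K)$.
\end{repeatedthompson}

We keep the overall plan of~\cite{walsh}. This is to find a compact set $K$ of
states whose logarithms, suitably normalised, become linear on the Banach space,
and then to apply the Stone--Weierstrass theorem. In~\cite{walsh}, the set $K$
is obtained by describing the Busemann points and the detour metric of normed
spaces and of the Funk, reverse-Funk, Hilbert, and Thompson geometries, and
then matching up the singleton parts of the boundaries. We know of no other
proof in infinite dimension.

Our argument needs none of this theory. Each of the two metrics is a maximum
over a compact family of functions built from states, and a norm written as
such a maximum is always attained at a \emph{linear} member of the family
(Lemma~\ref{lem:linear}). For Thompson's metric, this gives $K$ at once. For
Hilbert's, it gives pairs of states, which we connect to one another by testing
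the metric on the points $x+2y$ and $2x+y$ and using Milman's theorem. Addition
in the Banach space then becomes multiplication of functions on $K$, so the
algebra version of Stone--Weierstrass applies directly.

The differentiability argument in Lemma~\ref{lem:linear} is due to
Figiel~\cite{figiel}, who used it to study non-surjective isometries of normed
spaces, and we claim no originality for that lemma. For related work on
isometric embeddings and spaces of continuous functions, see
Villa~\cite{villa} and Dutrieux and Lancien~\cite{dutrieux_lancien}. The device
of going to infinity in two opposite directions also occurs in~\cite{walsh}.
The Hilbert isometries between cones $C^+(K)$ were determined by Lemmens,
Roelands, and Wortel~\cite{lrw}, and their description has been extended to
Archimedean vector lattices with order unit by Kandi\'c and
Roelands~\cite{kandic_roelands}.

Section~\ref{sec:preliminaries} recalls the standard facts that we need about
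states, and section~\ref{sec:normed} contains the lemma on normed spaces. We
treat Thompson's metric in section~\ref{sec:thompson} and Hilbert's in
section~\ref{sec:hilbert}.

\section{Preliminaries}
\label{sec:preliminaries}

All vector spaces are real, and isometries are bijective.

\subsection{States and the two metrics}

In an order unit space $(V,\overline C,u)$, the vector space $V$ is partially
ordered by the convex cone $\overline C$. Each element lies below a positive
multiple of $u\in\overline C$, and $x\le 0$ whenever $nx\le u$ for all
$n\ge 1$. The topology is that of the norm
$\|x\|_u:=\inf\{\lambda>0\mid-\lambda u\le x\le\lambda u\}$.

A \emph{state} is a linear functional $f$ on $V$ that is non-negative on
$\overline C$ and satisfies $f(u)=1$. We give the set $D$ of states the topology
of pointwise convergence. It is a non-empty compact convex set, and
$x\in\overline C$ if and only if $f(x)\ge0$ for all $f\in D$;
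see~\cite[\S II.1]{alfsen}. Consequently, $x\in C$ if and only if $f(x)>0$ for
all $f\in D$. Also, $M(x,y)=\max_{f\in D}f(x)/f(y)$ for $x,y\in C$, whence
\begin{align}
\label{eqn:thompson}
d_T(x,y)&=\max_{f\in D}\Big|\log\frac{f(x)}{f(y)}\Big|,\\
\label{eqn:hilbert}
d_H(x,y)&=\max_{f,g\in D}
   \Big(\log\frac{f(x)}{f(y)}-\log\frac{g(x)}{g(y)}\Big).
\end{align}

\subsection{Boundaries}

For $x\in V$, let $Z(x)$ be the set of states at which $f\mapsto f(x)$ attains
its minimum over $D$. This set is non-empty and compact. It does not change if
we multiply $x$ by a positive number or add to it a multiple of $u$. As in the
theory of function spaces, a closed set $K\subset D$ is called a
\emph{boundary} if it meets $Z(x)$ for every $x\in V$.

The set $D$ has an extreme point, by the Krein--Milman theorem. Milman's
theorem says that a closed subset of $D$ whose closed convex hull is $D$
contains all the extreme points; see~\cite[Theorems~3.23 and~3.25]{rudin}.

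\begin{lemma}
\label{lem:milman}
A boundary contains every extreme point of $D$.
\end{lemma}

\begin{proof}
If a state $g$ lay outside the closed convex hull of a boundary $K$, the
Hahn--Banach theorem would give $x\in V$ with $g(x)<\min_{f\in K}f(x)$, and $K$
would miss $Z(x)$. So Milman's theorem applies.
\end{proof}

\section{Norming families on a normed space}
\label{sec:normed}

We use the fact that a finite convex function on a finite-dimensional space is
differentiable at a dense set of points~\cite[Theorem~25.5]{rockafellar}.

\begin{lemma}
\label{lem:linear}
Let $X$ be a normed space, and let $\HH$ be a set of real functions on $X$ that
vanish at $0$. Suppose that $\HH$ is compact in the topology of pointwise
convergence, and that
\begin{align*}
\|p-q\|=\max_{h\in\HH}\big(h(p)-h(q)\big),
\qquad\text{for all $p,q\in X$}.
\end{align*}
Then, for each $p$ and $q$, this maximum is attained at some linear $h\in\HH$.
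\end{lemma}

\begin{proof}
Every member of $\HH$ is $1$-Lipschitz. Put $w:=p-q$. It suffices to find a
linear $h\in\HH$ with $h(w)\ge\|w\|$. For each $\epsilon>0$ and each
finite-dimensional subspace $Y$ containing $w$, consider the closed set
\begin{align*}
\HH(Y,\epsilon):=\big\{h\in\HH\mid
   \text{$h|_Y$ is linear and $h(w)\ge\|w\|-2\epsilon$}\big\}.
\end{align*}
These sets shrink as $Y$ grows and $\epsilon$ decreases, and any function
belonging to all of them is as required. By compactness, we need only show that
each of them is non-empty.

Choose $v\in Y$ with $\|v-w\|\le\epsilon$ at which the norm of $Y$ is
differentiable, and let $\ell\colon Y\to\R$ be the derivative. Note that
$\ell(v)=\|v\|$. For each $n\ge1$, take $h_n\in\HH$ with
$h_n(nv)-h_n(-nv)=2n\|v\|$. Since $|h_n(\pm nv)|\le n\|v\|$, this forces
$h_n(\pm nv)=\pm n\|v\|$. Comparing $h_n(y)$ with these two values gives
\begin{align*}
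n\big(\|v\|-\|v-y/n\|\big)\le h_n(y)\le n\big(\|v+y/n\|-\|v\|\big),
\qquad\text{for all $y\in Y$}.
\end{align*}
Both bounds tend to $\ell(y)$. Thus any cluster point $h\in\HH$ of the sequence
$(h_n)$ agrees with $\ell$ on $Y$. Moreover,
$h(w)\ge h(v)-\epsilon=\|v\|-\epsilon\ge\|w\|-2\epsilon$, and so
$h\in\HH(Y,\epsilon)$.
\end{proof}

\section{Thompson geometries isometric to a Banach space}
\label{sec:thompson}

The following criterion for recognising $C^+(K)$ serves for both metrics. Given
a boundary $K$ and $x\in V$, define $\hat x\in C(K)$ by $\hat x(f):=f(x)$.

\begin{lemma}
\label{lem:algebra}
Let $K$ be a boundary such that $\hat C:=\{\hat x\mid x\in C\}$ is closed under
pointwise multiplication. Suppose that $(C,d_T)$ or $(P(C),d_H)$ is complete.
Then $x\mapsto\hat x$ is a linear bijection from $V$ to $C(K)$ taking $C$ onto
$C^+(K)$.
\end{lemma}

\begin{proof}
Since $K$ is a boundary, $\min\hat x=\min_{f\in D}f(x)$ for all $x\in V$. Hence
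$x\in\overline C$ if and only if $\hat x\ge0$, and $x\in C$ if and only if
$\hat x\in C^+(K)$. In particular, the linear map $x\mapsto\hat x$ is injective
and preserves $M$, so that
\begin{align}
\label{eqn:on_K}
d_T(x,y)=\|\log\hat x-\log\hat y\|_\infty
\qquad\text{and}\qquad
d_H(x,y)=\osc(\log\hat x-\log\hat y)
\end{align}
for $x,y\in C$. The image of $V$ is $\hat C-\hat C$, and is therefore a
subalgebra of $C(K)$. It contains $\hat u=1$ and separates the points of $K$.
By the Stone--Weierstrass theorem, it is uniformly dense.

Let $\phi\in C^+(K)$, and choose $x_n\in V$ with $\hat x_n\to\phi$ uniformly.
After discarding finitely many terms, we have $x_n\in C$, and
$\log\hat x_n\to\log\phi$ uniformly. By~\eqref{eqn:on_K}, the sequence $(x_n)$
is Cauchy for both $d_T$ and $d_H$. Since $d_H\le2d_T$, either completeness
assumption gives $x\in C$ with $d_H(x_n,x)\to0$. Then
$\osc(\log\phi-\log\hat x)=0$, so $\phi$ is a positive multiple of $\hat x$.
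Thus $\hat C=C^+(K)$, and this cone spans $C(K)$.
\end{proof}

\begin{theorem}
\label{thm:thompson}
Suppose that $(C,d_T)$ is isometric to a Banach space. Then there are a
compact Hausdorff space $K$ and a linear bijection $V\to C(K)$ taking $C$ onto
$C^+(K)$.
\end{theorem}

\begin{proof}
Let $\Phi\colon X\to C$ be an isometry from a Banach space. Composing with a
translation of $X$, we may assume that $\Phi(0)=u$. For $f\in D$, define
\begin{align}
\label{eqn:pullback}
h_f(p):=\log f(\Phi(p)),\qquad\text{for all $p\in X$}.
\end{align}
Then $h_f(0)=0$, and $f\mapsto h_f$ is continuous for the topology of pointwise
convergence. So $K:=\{f\in D\mid\text{$h_f$ is linear}\}$ is closed, and,
by~\eqref{eqn:thompson}, the family $\HH:=\{\pm h_f\mid f\in D\}$ satisfies the
hypotheses of Lemma~\ref{lem:linear}.

We check that $K$ meets $Z(x)$, for each $x\in V$. Scaling $x$ and adding a
multiple of $u$, we may assume that $0<f(x)<1$ for all $f\in D$. Then
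$x=\Phi(p)$ for some $p\in X$, and $h_f(p)<0$ for all $f$. The members of $\HH$
that maximise $h(p)-h(0)$ are therefore the functions $-h_f$ with $f\in Z(x)$.
One of them is linear, by Lemma~\ref{lem:linear}. Hence $K$ is a boundary.

For $f\in K$ and $p,q\in X$, the linearity of $h_f$ gives
$f(\Phi(p))f(\Phi(q))=f(\Phi(p+q))$. So $\hat C$ is closed under
multiplication. As $(C,d_T)$ is complete, Lemma~\ref{lem:algebra} applies.
\end{proof}

\section{Hilbert geometries isometric to a Banach space}
\label{sec:hilbert}

Suppose now that we have an isometry from a Banach space $X$ to $(P(C),d_H)$.
After a translation, it sends $0$ to the ray through $u$. For each $p\in X$,
pick any point $\Phi(p)\in C$ on the corresponding ray, taking $\Phi(0):=u$.
Define $h_f$ by~\eqref{eqn:pullback}. Again, $h_f(0)=0$ and $f\mapsto h_f$ is
continuous. By~\eqref{eqn:hilbert}, the family
$\HH:=\{h_f-h_g\mid f,g\in D\}$ satisfies the hypotheses of
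Lemma~\ref{lem:linear}.

For states $f$ and $g$, write $f\sim g$ if $h_f-h_g$ is linear. This is an
equivalence relation, and its graph is closed in $D\times D$. We are looking
for an equivalence class that is a boundary.

\begin{lemma}
\label{lem:pairs}
For any $x,y\in V$, there exist $f\in Z(x)$ and $g\in Z(y)$ with $f\sim g$.
\end{lemma}

\begin{proof}
Subtracting multiples of $u$, we may assume that $x$ and $y$ both have minimum
zero over $D$. If $Z(x)$ and $Z(y)$ have a point in common, take $f$ and $g$
equal to it. Otherwise, every state is positive on
\begin{align*}
a:=x+2y\qquad\text{and}\qquad b:=2x+y,
\end{align*}
so these points lie in $C$. Since $2b-a=3x$ and $2a-b=3y$, the ratio
$f(a)/f(b)$ lies in $[1/2,2]$ for all $f\in D$. It equals $2$ exactly on $Z(x)$,
and $1/2$ exactly on $Z(y)$.

Let $p,q\in X$ correspond to the rays through $a$ and $b$. For $h=h_f-h_g$, we
have
\begin{align*}
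h(p)-h(q)=\log\frac{f(a)}{f(b)}-\log\frac{g(a)}{g(b)},
\end{align*}
which is maximal exactly when $f\in Z(x)$ and $g\in Z(y)$. By
Lemma~\ref{lem:linear}, one such $h$ is linear.
\end{proof}

\begin{theorem}
\label{thm:hilbert}
Suppose that $(P(C),d_H)$ is isometric to a Banach space. Then there are a
compact Hausdorff space $K$ and a linear bijection $V\to C(K)$ taking $C$ onto
$C^+(K)$.
\end{theorem}

\begin{proof}
Fix an extreme point $e$ of $D$, and let $K:=\{f\in D\mid f\sim e\}$, a closed
set. Given $y\in V$, put
\begin{align*}
A:=\{f\in D\mid\text{$f\sim g$ for some $g\in Z(y)$}\}.
\end{align*}
This set is closed, being the projection of a compact subset of $D\times Z(y)$.
By Lemma~\ref{lem:pairs}, it meets every $Z(x)$. So $A$ is a boundary, and
$e\in A$ by Lemma~\ref{lem:milman}. In other words, $K$ meets $Z(y)$. As $y$
was arbitrary, $K$ is a boundary.

Let $p,q\in X$. Since $h_f-h_e$ is linear for each $f\in K$, the number
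$h_f(p)+h_f(q)-h_f(p+q)$ is the same for all $f\in K$. Exponentiating, we find
$c>0$ such that
\begin{align*}
f(\Phi(p))\,f(\Phi(q))=f\big(c\,\Phi(p+q)\big),
\qquad\text{for all $f\in K$}.
\end{align*}
Every point of $C$ is a positive multiple of a value of $\Phi$, so $\hat C$ is
closed under multiplication. As $(P(C),d_H)$ is complete,
Lemma~\ref{lem:algebra} finishes the proof.
\end{proof}

\end{document}
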